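\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zero distribution for a four-term recurrence]{Asymptotic zero
distribution for a four-term recurrence: a short real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C45, 42C05; Secondary 15A18}
\keywords{Multiple orthogonal polynomials, zero distribution, interlacing}

\begin{abstract}
We give a short proof of the theorem of Coussement, Coussement and
Van Assche on the zeros of polynomials defined by a four-term
recurrence with varying coefficients. It rests on a count of closed
walks, a beta integral and the Weierstrass approximation theorem.
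Neither ratio asymptotics nor complex analysis is needed. The proof
also does without a uniform bound on the coefficients, which the
original argument uses but the hypotheses do not imply.
\end{abstract}

\maketitle

\section{Introduction}

Monic orthogonal polynomials on the real line obey a three-term
recurrence, and the limits of its coefficients determine how the zeros
are spread out when the degree is large. To make this precise, attach
to a polynomial $P$ with real zeros $x_1,\ldots,x_n$ the probability
measure
\[
\nu(P)=\frac1n\sum_{j=1}^n\delta_{x_j}.
\]
Limits of probability measures are weak limits, that is, they are
tested against bounded continuous functions. The symbol
$\lim_{n/N\to t}$ means a limit along every sequence of pairs $(n,N)$
with $N\to\infty$ and $n/N\to t$. The model result for coefficients
depending on a second index $N$ reads as follows.

\begin{theorem}[Kuijlaars, Van Assche \cite{KVA}]\label{thm:KVA}
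Define $P_{n,N}$ by $P_{0,N}=1$, $P_{-1,N}=0$ and
\[
zP_{n,N}=P_{n+1,N}+b_{n,N}P_{n,N}+a_{n,N}^2P_{n-1,N},
\qquad a_{n,N}>0,\quad b_{n,N}\in\R.
\]
If $a_{n,N}\to a(s)$ and $b_{n,N}\to b(s)$ as $n/N\to s$ for every
$s>0$, with $a$ and $b$ continuous on $(0,\infty)$, then
\[
\lim_{n/N\to t}\nu(P_{n,N})=\frac1t\int_0^t\omega_s\dd s,\qquad t>0,
\]
where $\omega_s$ is the law of $b(s)+2a(s)\cos\theta$ for $\theta$
uniform on $[0,\pi]$.
\end{theorem}

Coussement, Coussement and Van Assche \cite[Theorem~2.1]{CCVA} found an
analogue for a class of four-term recurrences, restated below as
Theorem~\ref{thm:main}. They applied it to three families of multiple
orthogonal polynomials and to Toeplitz matrices. Their proof obtains
ratio asymptotics from a normal family argument and an induction on
Laurent coefficients. It then analyzes the limiting algebraic function
along its cut and at its branch points, identifies the measure through
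a Riemann--Hilbert problem, and ends with a continuity theorem for
Stieltjes transforms. Kuijlaars and Rom\'an \cite{KR} extended the ratio
method to longer recurrences. A more direct route, going back to Kac,
Murdock and Szeg\H{o} \cite{KMS}, is to write the moments of
$\nu(P_{n,N})$ as traces. Hardy \cite{H1,H2} developed it for banded
recurrences by means of lattice paths.

These arguments need control of the coefficients with $n=o(N)$, about
which Theorem~\ref{thm:main} assumes no bound. Under its hypotheses the
zeros can be unbounded, and the moments of $\nu(P_{n,N})$ can have the
wrong limits; see Subsection~\ref{sec:example}. For recurrences with a
single subdiagonal and suitable signs, Castillo and Yakubovich
\cite{CY} recently combined local moment computations with a truncation
of the coefficients, which removes all bounds. Their sign conditions
keep the zeros of the truncated recurrence on the real line or on a
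star. Here the location of the zeros is a hypothesis on the given
recurrence only, so that step is not available.

In this paper we prove Theorem~\ref{thm:main} as stated by applying the
method of moments to one step of the recurrence at a time. We sum a
test function over the zeros of $P_{n+1,N}$ and subtract its sum over
the zeros of $P_{n,N}$. For a polynomial test function, this difference
involves only coefficients with index near $n$. Interlacing lets us
pass to smooth test functions, and it also bounds the difference
uniformly in $n$ and $N$. The first $o(N)$ steps therefore need no
separate treatment.

The individual tools are known. Closed walks are used as in
\cite{KMS,H1}, and the locality of the one-step moments also appears in
\cite{CY}. Describing two interlacing sequences by a step function, and
studying it through differences of power sums, is due to Kerov
\cite{K1,K2}; Bufetov \cite{B} used this for a random matrix and its
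principal submatrix. The final averaging over the steps follows
\cite{KVA,CCVA}. Our contribution is the observation that these tools
together replace both the complex analysis and the bound on the zeros.

Section~\ref{sec:results} contains the theorem and the example. In
Section~\ref{sec:step} we find the limit for one step, and in
Section~\ref{sec:proof} we add up the steps.

\section{Statement of results}\label{sec:results}

\subsection{Main theorem}

For each $N\in\N$, real numbers $b_{n,N}$ $(n\ge0)$, $c_{n,N}$
$(n\ge1)$ and $d_{n,N}$ $(n\ge2)$ define monic polynomials through
\begin{equation}\label{eq:rec}
zP_{n,N}=P_{n+1,N}+b_{n,N}P_{n,N}+c_{n,N}P_{n-1,N}+d_{n,N}P_{n-2,N},
\end{equation}
starting from $P_{0,N}=1$ and $P_{-1,N}=P_{-2,N}=0$. Let
$\upsilon_{[0,1]}$ be the measure on $(0,1)$ with density
\begin{equation}\label{eq:density}
\frac{\sqrt3}{4\pi}\,
\frac{(1+\sqrt{1-x})^{1/3}+(1-\sqrt{1-x})^{1/3}}{x^{2/3}\sqrt{1-x}}.
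\end{equation}
It has mass one by Lemma~\ref{lem:beta} below. For $\alpha\ge0$, let
$\upsilon_{[0,\alpha]}$ be its image under $x\mapsto\alpha x$. In
particular, $\upsilon_{[0,0]}=\delta_0$.

\begin{theorem}[Coussement, Coussement, Van Assche \cite{CCVA}]
\label{thm:main}
Let $\alpha:[0,\infty)\to[0,\infty)$ be continuous and put
$\beta=4\alpha/27$. Assume that for every $s>0$
\begin{equation}\label{eq:limits}
\lim_{n/N\to s}\,(b_{n,N},\,c_{n,N},\,d_{n,N})
=\bigl(3\beta(s),\,3\beta(s)^2,\,\beta(s)^3\bigr).
\end{equation}
Assume also that each $P_{n,N}$ has $n$ real zeros
$x_1^{n,N}<\cdots<x_n^{n,N}$, and that
\begin{equation}\label{eq:interlace}
x_j^{n+1,N}<x_j^{n,N}<x_{j+1}^{n+1,N},\qquad 1\le j\le n,\quad N\in\N.
\end{equation}
Then, for every $t>0$,
\begin{equation}\label{eq:main}
\lim_{n/N\to t}\nu(P_{n,N})
=\frac1t\int_0^t\upsilon_{[0,\alpha(s)]}\dd s.
\end{equation}
\end{theorem}

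\begin{remark}
The right-hand side of \eqref{eq:main} is the law of $\alpha(S)X$,
where $S$ is uniform on $(0,t)$ and $X$ is independent of $S$ with law
$\upsilon_{[0,1]}$. Our proof never uses the behavior of $\alpha$ at
$0$, so continuity on $(0,\infty)$ is enough.
\end{remark}

\subsection{An example with unbounded coefficients}\label{sec:example}

Take $b_{0,N}=N$, $b_{n,N}=0$ for $n\ge1$, $c_{n,N}=1/N$ and
$d_{n,N}=0$. This is a three-term recurrence with $c_{n,N}>0$, so the
zeros are real and simple and they interlace. Condition
\eqref{eq:limits} holds with $\alpha\equiv0$, and the limit in
\eqref{eq:main} is $\delta_0$. However, $P_{1,N}(z)=z-N$, so by
interlacing every $P_{n,N}$ with $n\ge1$ has a zero in $[N,\infty)$.
Moreover, the mean of $\nu(P_{n,N})$ is $N/n$, which tends to $1/t$ and
not to $0$.

Thus the uniform bound on the coefficients with which the proof in
\cite[Section~4]{CCVA} begins does not follow from the hypotheses,
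although it holds in the applications given there. The example also
shows that Theorem~\ref{thm:main} cannot be obtained by proving that
the moments of $\nu(P_{n,N})$ converge to those of the limit.

\section{One-step asymptotics}\label{sec:step}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. For
$n\ge0$ and a function $f$ on $\R$, put
\[
\Delta_{n,N}(f)=\sum_{j=1}^{n+1}f(x_j^{n+1,N})-\sum_{j=1}^{n}f(x_j^{n,N}).
\]

\begin{theorem}\label{thm:step}
If $s>0$ and $f\in C^1(\R)$ has a bounded derivative, then
\begin{equation}\label{eq:step}
\lim_{n/N\to s}\Delta_{n,N}(f)=\int f\dd\upsilon_{[0,\alpha(s)]}.
\end{equation}
\end{theorem}

We use three lemmas. The first two show that \eqref{eq:step} holds for
every polynomial~$f$.

\begin{lemma}\label{lem:walks}
For $s>0$ and $k=0,1,2,\ldots$,
\[
\lim_{n/N\to s}\Delta_{n,N}(x^k)=\binom{3k}{k}\beta(s)^k.
\]
\end{lemma}

\begin{proof}
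Since $\Delta_{n,N}(1)=1$, we may take $k\ge1$. Consider walks on the
nonnegative integers in which a step from $j$ to $j+1$, $j$, $j-1$ or
$j-2$ has weight $1$, $b_{j,N}$, $c_{j,N}$ or $d_{j,N}$, respectively.
The weight of a walk is the product of the weights of its steps. Let
$L_n$ be the matrix of step weights on $\{0,\ldots,n-1\}$. If $x$ is a
zero of $P_{n,N}$, then by \eqref{eq:rec} the vector
$(P_{j,N}(x))_{j=0}^{n-1}$ is an eigenvector of $L_n$ with eigenvalue
$x$. The $n$ distinct zeros are therefore all the eigenvalues, and
\[
\Delta_{n,N}(x^k)=\tr L_{n+1}^k-\tr L_n^k.
\]
The right-hand side is the total weight of the closed walks
$(j_0,j_1,\ldots,j_k=j_0)$ whose highest point is $n$.

These walks stay in $[n-2k,n]$. For $n\ge2k$, each sequence of $k$
steps from $\{1,0,-1,-2\}$ with sum zero gives exactly one of them,
because the highest point fixes the starting point. Write
$\beta=\beta(s)$. As $n/N\to s$, the weights of the four kinds of step
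in $[n-2k,n]$ tend to $1$, $3\beta$, $3\beta^2$ and $\beta^3$, by
\eqref{eq:limits}. Hence $\Delta_{n,N}(x^k)$ tends to the constant term
of
\[
\bigl(w+3\beta+3\beta^2w^{-1}+\beta^3w^{-2}\bigr)^k
=w^{-2k}(w+\beta)^{3k},
\]
which is $\binom{3k}{k}\beta^k$.
\end{proof}

Measures with binomial moments are studied in \cite{MP}. The case we
need reduces to a beta integral.

\begin{lemma}\label{lem:beta}
For $\alpha\ge0$ and $k=0,1,2,\ldots$,
\[
\int x^k\dd\upsilon_{[0,\alpha]}(x)
=\binom{3k}{k}\Bigl(\frac{4\alpha}{27}\Bigr)^k.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\alpha=1$. Substitute $x=4u(1-u)$ with
$0<u<\frac12$, so that $\sqrt{1-x}=1-2u$. Then \eqref{eq:density} gives
\[
\mathrm{d}\upsilon_{[0,1]}=\frac{\sqrt3}{2\pi}
\Bigl(u^{-2/3}(1-u)^{-1/3}+u^{-1/3}(1-u)^{-2/3}\Bigr)\dd u.
\]
Replacing $u$ by $1-u$ in the second term, we find that the $k$th
moment is
\[
\frac{\sqrt3}{2\pi}\,4^k\int_0^1u^{k-2/3}(1-u)^{k-1/3}\dd u
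=\frac{\sqrt3}{2\pi}\,4^k\,
\frac{\Gamma(k+\frac13)\Gamma(k+\frac23)}{(2k)!}.
\]
It remains to insert $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ and
$\prod_{j=0}^{k-1}(j+\frac13)(j+\frac23)=(3k)!/(27^kk!)$.
\end{proof}

The third lemma is the only place where interlacing enters.

\begin{lemma}\label{lem:shift}
For each $n\ge0$ and $N\in\N$ there is a compactly supported step
function $\xi=\xi_{n,N}$, with $|\xi(x)|\le1$ and $x\,\xi(x)\ge0$ for
all $x$, such that
\begin{equation}\label{eq:shift}
\Delta_{n,N}(f)=f(0)+\int_\R f'(x)\,\xi(x)\dd x,\qquad f\in C^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
For every real $y$ we have
$f(y)=f(0)+\int_\R f'(x)(\mathbf 1_{x<y}-\mathbf 1_{x<0})\dd x$.
Summing over the zeros gives \eqref{eq:shift} with
\[
\xi(x)=\#\{j:x_j^{n+1,N}>x\}-\#\{j:x_j^{n,N}>x\}-\mathbf 1_{x<0}.
\]
By \eqref{eq:interlace}, the difference of the two counts is $0$ or
$1$. So $\xi(x)\in\{0,1\}$ for $x\ge0$, and $\xi(x)\in\{-1,0\}$ for
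$x<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Write $\Delta=\Delta_{n,N}$ and $\upsilon=\upsilon_{[0,\alpha(s)]}$.
Choose $R>0$ so that $\upsilon$ is supported in $[-R/2,R/2]$, and let
$\varepsilon>0$. The Weierstrass theorem, applied to $f'$, gives a
polynomial $p$ with $p(0)=f(0)$ and $|f'-p'|\le\varepsilon$ on
$[-R,R]$. In particular, $\int|f-p|\dd\upsilon\le R\varepsilon$.

Put $h_k(x)=(x/R)^{2k}$, so that $|h_k'(x)|=(2k/R)\,|x/R|^{2k-1}$.
Since $f'-p'$ grows at most polynomially, for all large $k$ we have
$|f'-p'|\le|h_k'|$ outside $[-R,R]$. Now $h_k'(x)$ and $\xi(x)$ both
have the sign of $x$, so two applications of \eqref{eq:shift} give
\[
|\Delta(f)-\Delta(p)|\le\int_\R|f'-p'|\,|\xi|\dd x
\le2R\varepsilon+\int_\R h_k'\,\xi\dd x
=2R\varepsilon+\Delta(h_k).
\]
By Lemmas~\ref{lem:walks} and~\ref{lem:beta}, as $n/N\to s$ we have
$\Delta(p)\to\int p\dd\upsilon$ and
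$\Delta(h_k)\to\int h_k\dd\upsilon\le4^{-k}$. Therefore
\[
\limsup_{n/N\to s}\Bigl|\Delta(f)-\int f\dd\upsilon\Bigr|
\le3R\varepsilon+4^{-k}.
\]
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $f\in C^1(\R)$ have compact support. By telescoping,
\[
\int f\dd\nu(P_{n,N})=\frac1n\sum_{j=0}^{n-1}\Delta_{j,N}(f)
=\int_0^1\Delta_{\lfloor un\rfloor,N}(f)\dd u.
\]
By Lemma~\ref{lem:shift}, the integrand is at most
$|f(0)|+\int_\R|f'|\dd x$ in absolute value. If $n/N\to t$ and $0<u<1$,
then $\lfloor un\rfloor/N\to ut>0$, so Theorem~\ref{thm:step} gives the
pointwise limit of the integrand. By bounded convergence,
\[
\lim_{n/N\to t}\int f\dd\nu(P_{n,N})
=\int_0^1\!\!\int f\dd\upsilon_{[0,\alpha(ut)]}\dd u
=\frac1t\int_0^t\!\!\int f\dd\upsilon_{[0,\alpha(s)]}\dd s.
\]
The measures $\nu(P_{n,N})$ and the right-hand side of \eqref{eq:main}
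are probability measures, so convergence for these test functions
implies weak convergence.
\end{proof}

\begin{remark}
The same argument proves Theorem~\ref{thm:KVA}, where interlacing is
automatic. The limit in Lemma~\ref{lem:walks} becomes the constant term
of $(w+b(s)+a(s)^2w^{-1})^k$. This equals
$\frac1\pi\int_0^\pi(b(s)+2a(s)\cos\theta)^k\dd\theta$, the $k$th
moment of $\omega_s$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
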